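\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\rm g}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of pointwise bounds on quasimodes]
{An elementary proof of the pointwise bound on quasimodes in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith and Zworski showed that normalized $\OO(h)$ quasimodes of a semiclassical
Schr\"odinger operator in dimension two are locally bounded by $Ch^{-1/2}$, for
any smooth real potential. Their proof rests on the microlocal estimates of
Koch-Tataru-Zworski. We give a short proof by integration by parts and
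Gronwall's inequality. It needs no division into cases, and uses only two
derivatives of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_\g$ be the Laplace-Beltrami operator of a smooth, positive definite
metric $\g$ on $\R^2$, and let $V\in C^\infty(\R^2;\R)$. The purpose of this
note is to give an elementary proof of the following result of Smith and Zworski
\cite{SZ}.

\begin{main}
Let $0<h\le 1$, and let $u\in H^2_{\rm loc}(\R^2)$ satisfy
\begin{equation}\label{eq:quasi}
\|-h^2\Delta_\g u+Vu\|_{L^2}\le h\,,\qquad \|u\|_{L^2}\le 1\,.
\end{equation}
Then for every compact set $K\subset\R^2$,
\begin{equation}\label{eq:bound}
\sup_{K}|u|\le C\,h^{-\frac12}\,,
\end{equation}
with $C$ determined by $\g$, $V$ and $K$.
\end{main}

In particular $\|u\|_{L^\infty}\le Ch^{-1/2}$ if $\supp u\subseteq K$. The proof
shows that $V$ enters the constant only through its $C^2$ norm near $K$. An
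example in \S 3 shows that no H\"older norm of lower order would do.

For quasimodes localized in phase space, Koch, Tataru and Zworski
\cite[Corollary 1]{KTZ} obtained \eqref{eq:bound} with an extra factor
$(\log(1/h))^{1/2}$, and without that factor if either $V$ or $dV$ is
nonvanishing on the support of $u$. The case $dV\neq0$ requires their analysis
of turning points, the most technical part of that paper. The proof in \cite{SZ}
distinguishes four cases, according to the sizes of $V$ and $dV$ at a point, and
reduces each by rescaling to \cite{KTZ} or to an elliptic estimate. We use no
result from either paper. Apart from calculus, we need only the existence of
isothermal coordinates, which serves to replace $\Delta_\g$ by the flat
Laplacian.

The tools are classical. We use the multiplier identities of Rellich \cite{Re}
and Morawetz \cite{Mo}, which Perthame and Vega \cite{PV} applied to bound the
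energy in balls for Helmholtz equations with a variable index of refraction.
Turning such identities into an almost monotone function of the radius is
familiar from unique continuation -- see \cite{GL}. For eigenfunctions of the
Laplacian, the passage from $L^2$ bounds on balls of wavelength size to sup norm
bounds appears in Sogge \cite{So} and, with a purely stationary proof, in
Christianson-Toth \cite{CT}. The rescaling by $h^{1/2}$ below is the one used in
the most degenerate case of \cite{SZ}. What we add is a normalization of the
local energy which remains almost monotone at and near turning points.

To motivate it, consider the rescaled operator $-\Delta+W$, where $W$ has bounded
Hessian. A classical particle of energy zero crosses the ball $|x|<r$ with speed
of order at most
\[
\kappa(r)=\bigl(1+|W(0)|+r\,|\nabla W(0)|\bigr)^{\frac12}\,,
\]
as long as $r\le\kappa(r)$. One therefore expects a quasimode to have mass
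$\OO(r/\kappa)$ and kinetic energy $\OO(r\kappa)$ in that ball. We prove this
by a single differential inequality in $r$ (Lemma \ref{lem:mono}). When $r$ is
the wavelength, $r\kappa=1$, the mass is $\OO(r^2)$, and in dimension two this
is a pointwise bound.

\section{Proof of Theorem}

Write $B_r=\{x\in\R^2:|x|<r\}$, and let $|d^2W|$ be the operator norm of the
Hessian of $W$. We will derive the theorem from the following inequality, in
which $h$ does not appear and no bound on $W$ or $\nabla W$ is assumed.

\begin{proposition}\label{prop}
There is an absolute constant $C$ such that, if $W\in C^2(\R^2;\R)$ and
$|d^2W|\le1$, then for all compactly supported $u\in H^2(\R^2)$,
\begin{equation}\label{eq:prop}
\|u\|_{L^\infty}\le C\bigl(\|u\|_{L^2}+\|(-\Delta+W)u\|_{L^2}\bigr)\,.
\end{equation}
\end{proposition}

To see that this implies the theorem, it is enough by compactness to bound $u$
in a fixed neighbourhood of a given point of $K$. Near any point there are smooth
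coordinates in which $\g=\rho\,(dx_1^2+dx_2^2)$ with $\rho>0$ smooth, and hence
$\Delta_\g=\rho^{-1}\Delta$ -- see \cite{Ch} or \cite[Chapter 5]{Ta}. Take a
coordinate disc $D$ about the point, with closure in the chart, and take
$V_1\in C_c^\infty(\R^2;\R)$ equal to $\rho V$ on $D$. With $P=-h^2\Delta+V_1$,
the hypothesis \eqref{eq:quasi} gives $\|u\|_{L^2(D)}\le C$ and
$\|Pu\|_{L^2(D)}\le Ch$. For real $\varphi\in C_c^\infty(D)$,
\[
h^2\int\varphi\,|\nabla u|^2
=\operatorname{Re}\int\varphi\,\bar u\,(Pu-V_1u)
+\frac{h^2}2\int(\Delta\varphi)|u|^2=\OO(1)\,,
\]
so $h\nabla u$ is bounded in $L^2_{\rm loc}(D)$. Consequently, if
$\psi\in C_c^\infty(D)$ equals $1$ near our point, then $v=\psi u$ satisfies
$\|v\|_{L^2}\le C$ and $\|Pv\|_{L^2}\le Ch$. Fix $\delta>0$ with
$\delta^4|d^2V_1|\le1$, and put
\[
\sigma=\delta h^{\frac12}\,,\qquad \tilde v(x)=\sigma v(\sigma x)\,,\qquad
W(x)=\sigma^2h^{-2}V_1(\sigma x)\,.
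\]
Then $|d^2W|\le1$, $\|\tilde v\|_{L^2}=\|v\|_{L^2}$, and
$\|(-\Delta+W)\tilde v\|_{L^2}=\delta^2h^{-1}\|Pv\|_{L^2}$. By \eqref{eq:prop},
$\sigma\|v\|_{L^\infty}\le C$, which proves \eqref{eq:bound}.

\medskip

We turn to Proposition \ref{prop}; all constants in the rest of this section are
absolute. After mollifying, taking real and imaginary parts, translating and
normalizing, we have to show that $|u(0)|\le C$ when
\[
u\in C_c^\infty(\R^2;\R)\,,\qquad -\Delta u+Wu=f\,,\qquad
\|u\|_{L^2}\le1\,,\qquad \|f\|_{L^2}\le1\,.
\]
With $a=-W(0)$ and $b=-\nabla W(0)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|W(x)+a+b\cdot x|\le\tfrac12|x|^2\,,\qquad |\nabla W(x)+b|\le|x|\,.
\end{equation}
As in the introduction, let $\kappa(r)=(1+|a|+|b|r)^{1/2}$.

Fix a radial function $\chi\in C_c^\infty(B_2)$, nonincreasing in $|x|$ and equal
to $1$ on $B_1$, and let $\chi_r(x)=\chi(x/r)$. Define
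\[
M(r)=\int\chi_r\,u^2\,,\qquad E(r)=\int\chi_r\,|\nabla u|^2\,,\qquad
L(r)=\int\chi_r\,(b\cdot x)\,u^2\,.
\]
We will estimate the quantity $N$ below, and collect errors in $R$:
\[
N(r)=E(r)+r^{-2}M(r)+r^2\,,\qquad R(r)=r^{-2}M(2r)+r\,N(2r)^{\frac12}\,.
\]
An omitted argument is always $r$. The functions $M$ and $E$ are nondecreasing,
and directly from the definitions,
\begin{equation}\label{eq:trivial}
|L|\le2|b|r\,M\,,\qquad r^{-2}M+r^2\le R\le 5N(2r)\,.
\end{equation}

\begin{lemma}\label{lem:parts}
For all $r>0$,
\begin{align}
E&=aM+L+\OO(R)\,,\label{eq:energy}\\
2rE'&\ge 2E+L-CR\,,\label{eq:dilation}\\
\kappa^2M&\le C\,N(2r)\,.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth real function and $X$ a smooth real vector field.
Multiplying the equation by $\varphi u$ and integrating by parts, we get
\begin{equation}\label{eq:id1}
\int\varphi\,\bigl(|\nabla u|^2+Wu^2\bigr)
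=\int\varphi fu+\frac12\int(\Delta\varphi)\,u^2\,.
\end{equation}
Multiplying instead by $2X\cdot\nabla u$, and writing
$Q_X=\sum_{j,k}\partial_jX_k\,\partial_ju\,\partial_ku$, we get
\[
\int\Bigl(2Q_X-(X\cdot\nabla W)\,u^2-(\dv X)\bigl(|\nabla u|^2+Wu^2\bigr)\Bigr)
=2\int f\,X\cdot\nabla u\,.
\]
Adding \eqref{eq:id1} with $\varphi=\dv X$ yields
\begin{equation}\label{eq:id2}
\int\bigl(2Q_X-(X\cdot\nabla W)\,u^2\bigr)
=\int f\,(2X\cdot\nabla u+u\dv X)+\frac12\int(\Delta\dv X)\,u^2\,.
\end{equation}

We take $\varphi=\chi_r$, and either $X=\chi_r\,x$ or $X=r\chi_r\,\omega$, where
$\omega$ is a unit vector with $b\cdot\omega=|b|$. These are supported in
$B_{2r}$, where $\chi_{2r}=1$, and satisfy
$\partial^\alpha\varphi=\OO(r^{-|\alpha|})$,
$\partial^\alpha X=\OO(r^{1-|\alpha|})$. Since $\|f\|_{L^2}\le1$, the right hand
sides of \eqref{eq:id1} and \eqref{eq:id2} are bounded by
\[
C\bigl(M(2r)^{\frac12}+r\,E(2r)^{\frac12}+r^{-2}M(2r)\bigr)\le CR\,.
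\]
On the left hand sides we replace $W$ by $-a-b\cdot x$. By \eqref{eq:taylor} and
$\|u\|_{L^2}\le1$, the error is $\OO(r^2)$, hence $\OO(R)$. Thus \eqref{eq:id1}
becomes \eqref{eq:energy}, and \eqref{eq:id2} becomes
\begin{equation}\label{eq:id3}
2\int Q_X+\int(b\cdot X)\,u^2=\OO(R)\,.
\end{equation}

For $X=\chi_r\,x$ we use $|x|\,|\nabla\chi_r|=r\partial_r\chi_r$ to write
\[
Q_X=\chi_r|\nabla u|^2+(\nabla\chi_r\cdot\nabla u)(x\cdot\nabla u)
\ge(\chi_r-r\partial_r\chi_r)\,|\nabla u|^2\,.
\]
Then \eqref{eq:id3} gives $2(E-rE')+L\le CR$, which is \eqref{eq:dilation}.

For $X=r\chi_r\,\omega$ we have $\int|Q_X|\le CE(2r)$, so \eqref{eq:id3} and
\eqref{eq:trivial} give $|b|rM\le CN(2r)$. The same bound follows for $|L|$ by
\eqref{eq:trivial}, and then for $|a|M$ by \eqref{eq:energy}. Finally, $M\le1$
implies $2M\le r^{-2}M+r^2\le 5N(2r)$. This proves \eqref{eq:mass}.
\end{proof}

The functions $r\kappa(r)$ and $r/\kappa(r)$ increase strictly from $0$ to
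$\infty$, and $\kappa\ge1$. Hence there are unique radii $r_0\le1\le r_1$ with
\[
r_0\,\kappa(r_0)=1\,,\qquad r_1=\kappa(r_1)\,.
\]

\begin{lemma}\label{lem:mono}
For $r_0\le r\le r_1$ we have $N(r)\le C\,r\kappa(r)$.
\end{lemma}

\begin{proof}
Let $F=N/(r\kappa)$ and $\theta=|b|r/\kappa^2\in[0,1)$, so that
\begin{equation}\label{eq:theta}
r\,(r\kappa)'=\bigl(1+\tfrac12\theta\bigr)\,r\kappa\,,\qquad
r\theta'=\theta(1-\theta)\,.
\end{equation}
Split $L=\theta L+(1-\theta)L$, and estimate the first term by
\eqref{eq:energy} and the second by \eqref{eq:trivial}. Since
$|a|\le(1-\theta)\kappa^2$ and $|b|r=\theta\kappa^2$,
\begin{align*}
L&\ge\theta\,(E-|a|M)-2(1-\theta)\,|b|r\,M-CR\\
&\ge\theta E-3\,\theta(1-\theta)\,\kappa^2M-CR\,.
\end{align*}
We insert this in \eqref{eq:dilation} and use \eqref{eq:mass}. Since
$rN'\ge rE'-2R$ and $E\ge N-R$, the result is
\begin{equation}\label{eq:diff}
rN'\ge\bigl(1+\tfrac12\theta\bigr)N-C\,\theta(1-\theta)\,N(2r)-CR\,.
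\end{equation}

For $r_0\le r\le r_1$ put $G(r)=1+\max_{[r,4r_1]}F$. As
$\kappa(4r)\le2\kappa(r)$, both $N(2r)$ and $N(4r)$ are at most $8r\kappa\,G$.
By \eqref{eq:mass}, $M(2r)\le C\kappa^{-2}N(4r)$, and since $G\ge1$ it follows
that
\[
\frac R{r\kappa}\le C\bigl((r\kappa)^{-2}+(r/\kappa)^{\frac12}\bigr)\,G\,.
\]
Dividing \eqref{eq:diff} by $r\kappa$ and using \eqref{eq:theta}, we obtain
\begin{equation}\label{eq:mono}
rF'\ge-C\,\varepsilon\,G\,,\qquad
\varepsilon=r\theta'+(r\kappa)^{-2}+(r/\kappa)^{\frac12}\,.
\end{equation}
On $[r_0,r_1]$ we have $(r\kappa)^{-2}\le(r_0/r)^2$ because $\kappa$ is
nondecreasing, and $(r/\kappa)^{1/2}\le(r/r_1)^{1/4}$ because $\kappa^2/r$ is
decreasing. Hence
\begin{equation}\label{eq:int}
\int_{r_0}^{r_1}\varepsilon(r)\,\frac{dr}r\le1+\tfrac12+4\,.
\end{equation}

It remains to bound $F$ for $r_1\le r\le4r_1$. There $1\le\kappa\le r\le4\kappa$,
so $|W|\le4r^2$ on $B_{2r}$ by \eqref{eq:taylor}. Then \eqref{eq:id1} with
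$\varphi=\chi_r$ gives $E\le Cr^2$, so that $N\le Cr^2$ and $F\le C$. Integrating
\eqref{eq:mono} downward from $r_1$ and taking the maximum, we conclude that
\[
G(r)\le C+C\int_r^{r_1}\varepsilon(s)\,G(s)\,\frac{ds}s\,,\qquad
r_0\le r\le r_1\,.
\]
Gronwall's inequality and \eqref{eq:int} now give $G\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The function $\Phi(x)=(2\pi)^{-1}\chi(2x)\log|x|$ is in $L^2$ and is supported in
$B_1$, and $\Delta\Phi$ differs from the Dirac mass at $0$ by an element of
$C_c^\infty(B_1)$. Pairing $\Delta\Phi$ with $u(r\,\cdot)$ gives the standard
estimate
\begin{equation}\label{eq:ell}
|u(0)|\le C\bigl(r^{-1}\|u\|_{L^2(B_r)}+r\,\|\Delta u\|_{L^2(B_r)}\bigr)\,.
\end{equation}
We apply it with $r=r_0$. By Lemma \ref{lem:mono}, $N(r_0)\le C$, so
$\|u\|_{L^2(B_{r_0})}\le Cr_0$. By \eqref{eq:taylor} and $r_0\le1$, we have
$|W|\le\kappa(r_0)^2=r_0^{-2}$ on $B_{r_0}$, so
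$\|\Delta u\|_{L^2(B_{r_0})}\le1+Cr_0^{-1}$. Hence $|u(0)|\le C$.
\end{proof}

\section{A counter-example with fewer than two derivatives}

The usual scaling of the anharmonic oscillator shows that, even for the flat
metric, the constant in \eqref{eq:bound} is not controlled by local
$C^{1,s-1}$ norms of $V$ for any $1<s<2$. Let $\gamma=1+s/2$ and
$\langle x\rangle=(1+|x|^2)^{1/2}$, and set
\[
\phi=c\,e^{-\langle x\rangle^\gamma}\,,\qquad
U=\frac{\Delta\phi}\phi
=\bigl|\nabla\langle x\rangle^\gamma\bigr|^2-\Delta\langle x\rangle^\gamma\,,
\]
with $c>0$ chosen so that $\|\phi\|_{L^2}=1$. Then
$\partial^\alpha U=\OO(\langle x\rangle^{s-|\alpha|})$. With $\tau=h^{1/\gamma}$,
the functions
\[
V_h(x)=\tau^s\,U(x/\tau)\,,\qquad u_h(x)=\tau^{-1}\phi(x/\tau)
\]
satisfy $-h^2\Delta u_h+V_hu_h=0$ and $\|u_h\|_{L^2}=1$. The bounds
$|\partial^\alpha V_h|\le C_\alpha(\tau+|x|)^{s-|\alpha|}$ show that the family
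$V_h$, $0<h\le1$, is bounded in $C^{1,s-1}$ on compact sets. On the other hand
$u_h(0)=\phi(0)\,h^{-2/(2+s)}$, and $2/(2+s)>1/2$.

\end{document}
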